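\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Asymptotically exact radio frequency line shape of fermions at a narrow Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radio frequency (RF) spectrum of the two channel model in the narrow resonance limit $z=k_FR^*\to\infty$, with error bounds that resolve the line width. The bounds include recoil and any number of particle-hole pairs. They hold in infinite volume and are uniform in the ultraviolet cutoff. At every temperature the spectral weight collapses into a line of width $E_F/z$, and the doublet suggested by sum rules is absent. At positive temperature we go beyond the golden rule. For fixed $k_Fa_s$ the damping rate scales as $E_Fz^{-3/2}$ and has a square root threshold. For a slow atom in a degenerate gas this threshold lies at $1/k_Fa_s=-6/\pi$. The one-hole formula of Xu, Gu and Mueller places it at $-8/\pi$. We prove that a Pauli shift of the detuning makes their formula exact to this order.
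\end{abstract}

\maketitle

\section{Introduction}

A Feshbach resonance couples two colliding atoms to a closed channel molecule. When the coupling is weak, the scattering amplitude involves a large length $R^*$ in addition to the scattering length $a_s$ \cite{Petrov}. The interactions then depend strongly on energy \cite{Ho}, and $1/k_FR^*$ is a natural small parameter \cite{Gurarie}. RF spectroscopy has probed such resonances in $^6$Li \cite{Hazlett} and in Li-K mixtures \cite{Kohstall}.

Xu, Gu and Mueller (XGM) \cite{XGM} calculated the spectrum for transferring atoms into the resonant state. They kept intermediate states with one molecule and one hole. From four moments of the spectrum they also inferred two peaks, with nearly equal weights at a narrow resonance. Neither step came with an error estimate.

The standard theory is now the ladder approximation, or equivalently an ansatz with one particle-hole pair \cite{Chevy,Massignan,Trefzger,Liu}. It contains the Pauli blocking of the molecule, which XGM omit, and it describes recent measurements on moving polarons \cite{Moving}. Its damping rates are delicate, because the scattered atom is left undressed \cite{Moving}. The hierarchy with more pairs has been formulated, but must be truncated in practice \cite{Hu}. Functional determinants are exact for a static impurity \cite{Schmidt} and have been extended approximately to finite mass \cite{MassGap}. To our knowledge, no three dimensional calculation at finite mass has an error bound on the scale of the line width.

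Rigorous results exist for other models. They include weak coupling limits for a discrete system in a reservoir \cite{Davies} and for an electron coupled to phonons \cite{Erdos}. Hoang and Pickl treated an impurity in a dense Fermi gas for short times \cite{Hoang}. Madsen {\it et al.} proved golden rule damping for lattice fermions in four or more dimensions, for short kinetic times \cite{Madsen}. These works do not cover a resonant zero range interaction, or a threshold at which the golden rule rate vanishes.

Here we bound the error of the line shape in both of these situations. We start from an exact equation of motion, obtained with the pull-through formula of field theory \cite{Frohlich}. Its remainder is a convolution in the total momentum. It can therefore be estimated using only unitarity and the spreading of a free hole, and no diagrams need to be summed. The strategy is close in spirit to that of Black, Drogin and Hern\'andez for the Anderson model \cite{BDH}.

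As in Ref.~\cite{XGM}, we consider linear response in a uniform gas with equal masses, without background scattering or inelastic loss. Our bounds are mean square bounds over the momentum of the transferred atom. At exactly zero temperature we obtain only the leading order.

We first introduce the model, its sum rules and the exact equations of motion. We then treat zero and finite temperature, and extract the line shape and the threshold law. We close by discussing the experimental parameters.

\section{Model}

We use units $\hbar=k_B=2m=k_F=1$, so that $E_F=1$, and write $\int_k=\int d^3k/(2\pi)^3$. The Hamiltonian in a volume $\Omega$ is
\begin{equation}
H=\sum_{k,\sigma}k^2a^\dagger_{k\sigma}a_{k\sigma}+\sum_k\Big(\frac{k^2}{2}+\delta_0\Big)b^\dagger_kb_k
+\frac{\lambda}{\sqrt\Omega}\sum_{|p|<\Lambda,\,q}\big(b^\dagger_{p+q}a_{p1}a_{q2}+{\rm h.c.}\big).
\end{equation}
The bare detuning is $\delta_0=\delta+\lambda^2\int_{|k|<\Lambda}(2k^2)^{-1}$, where $\delta$ is the physical detuning. For $\Lambda\to\infty$ the scattering amplitude is $-(a_s^{-1}+ik+R^*k^2)^{-1}$, with
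\begin{equation}
z\equiv k_FR^*=16\pi/\lambda^2,\qquad x\equiv1/k_Fa_s=-z\delta/2 .
\end{equation}
We assume throughout that $|\delta|\le\delta_{\max}$, that $\lambda$ is sufficiently small, and that $\Lambda\ge1/\lambda$. Constants $C$, and the required smallness of $\lambda$, depend only on $\delta_{\max}$ and the temperature $T$. In particular, all bounds survive the limit $\Lambda\to\infty$.

Initially states 1 and 3 hold ideal gases with distribution $f(k)=[e^{(k^2-\mu)/T}+1]^{-1}$ and density $n=\int_kf=1/6\pi^2$. There are no molecules and no atoms in state 2. The probe drives $3\to2$. Since state 3 does not interact, the normalized spectrum $I(\omega)$ is given by
\begin{equation}
S(t)\equiv\int d\omega\,I(\omega)e^{-i\omega t}=\frac1n\int_qf(q)\,u(q,t),\qquad
u(q,t)=e^{iq^2t}\langle a_{q2}(t)a_{q2}^\dagger\rangle .
\end{equation}
We measure errors in the norm $\|u\|_f^2=n^{-1}\int_qf|u|^2$, which bounds the error in $S$.

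We describe gas 1 by fermionic particle and hole operators $\alpha_k,\beta_k$ \cite{Araki} and fix the total momentum $K$ \cite{LLP}. The injected object is either an atom or a molecule. Let $\Pi_c,\Pi_b$ be the corresponding projectors. The matrix $\sigma^+=(\sigma^-)^\dagger$ turns the atom into the molecule, and commutes with $\alpha_k,\beta_k$. Then
\begin{align}
H_K&=\int_kk^2(\alpha_k^\dagger\alpha_k-\beta_k^\dagger\beta_k)+\Pi_c(K-P)^2+\Pi_b\big[\tfrac12(K-P)^2+\delta_0\big]
+\lambda(\sigma^+\psi+\sigma^-\psi^\dagger),\nonumber\\
P&=\int_kk(\alpha_k^\dagger\alpha_k-\beta_k^\dagger\beta_k),\qquad
\psi=\int_{|k|<\Lambda}\big(\sqrt{1-f}\,\alpha_k+\sqrt f\,\beta_k^\dagger\big).
\end{align}
The coupling is bounded, so $H_K$ is self-adjoint. Let $\cc$ and $\bb$ be the atom and molecule states with no particles or holes, and let $U_K(t)=e^{-iH_Kt}$. In infinite volume,
\begin{equation}
u(q,t)=\langle\cc,\Psi_q(t)\rangle,\qquad \Psi_q(t)=e^{iq^2t}U_q(t)\cc .
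\end{equation}
Indeed, by Wick's theorem each term of the Dyson series in the box converges to the corresponding term for $H_q$. The $j$th term is bounded by $(C_\Lambda\lambda|t|)^j/j!$ uniformly in $\Omega$.

We will compare $u$ with one-hole amplitudes. With $\varepsilon_{pq}=|p-q|^2/2$, define
\begin{equation}
\kappa[\bar\delta](q,\tau)=\int_pf(p)e^{i(\varepsilon_{pq}-\bar\delta)\tau},\qquad
\theta(q,\omega)=\int_p\frac{f(p)}{\omega+\varepsilon_{pq}+i0}.
\end{equation}
Let $v[\bar\delta]$ solve $\dot v=-\lambda^2\kappa[\bar\delta]*v$ with $v(0)=1$, where $*$ is convolution over $[0,t]$. Its spectrum is
\begin{equation}
-\frac1\pi\,{\rm Im}\,\frac1{\omega+i0-\lambda^2\theta(q,\omega-\bar\delta)} .
\label{onehole}
\end{equation}
The choice $\bar\delta=\delta$ is the formula of XGM.

The function $v$ is the survival amplitude of a level coupled to a continuum by a vector of norm $g=\lambda\sqrt n$. Hence $|v|\le1$ and $|\dot v|\le g$. A Laplace transform shows that
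\begin{equation}
\dot u=-\lambda^2\kappa[\bar\delta]*u+\mathcal R
\quad\Longrightarrow\quad u-v=v*\mathcal R,\qquad |u-v|\le\int_0^t|\mathcal R|\,dt'.
\label{stab}
\end{equation}
Our task is to bound $\mathcal R$.

\subsection{Sum rules}

Apart from the exponentially small part of $f$ beyond the cutoff,
\begin{equation}
(H_q-q^2)\cc=\lambda\int_p\sqrt f\,\beta_p^\dagger\bb
\label{Hc}
\end{equation}
has norm $g$. Thus $I$ has mean zero and second moment $g^2=8/3\pi z$, as XGM found. It also follows that
\begin{equation}
\|\Psi_q(t+\tau)-\Psi_q(t)\|\le g|\tau| .
\label{lip}
\end{equation}
XGM fit the moments with two lines, which at $T=0$ and $\delta=3/5$ have equal weights and lie at $\pm g$. However, the same second moment could come from wings of weight $\sim g^2$ at frequencies $\sim E_F$. We will show that this is what happens.

\subsection{Exact equations of motion}

In this subsection $f$ is supported in $|p|\le L$, where $L\ge1+\delta_{\max}$ and $20L<\Lambda$.

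Let $\eta=\Pi_c-\Pi_b$. The anticommutation relations give
\begin{align}
\eta\beta_pH_K&=(H_{K+p}-p^2)\eta\beta_p-\lambda\sqrt{f(p)}\,\sigma^+,\nonumber\\
\eta\alpha_kH_K&=(H_{K-k}+k^2)\eta\alpha_k+\lambda\sqrt{1-f(k)}\,\sigma^-\qquad(|k|<\Lambda).
\end{align}
For $\mathsf e=\cc$ or $\bb$, these integrate to
\begin{align}
\eta\beta_pU_K(t)\mathsf e&=i\lambda\sqrt f\int_0^td\tau\,e^{ip^2\tau}U_{K+p}(\tau)\sigma^+U_K(t-\tau)\mathsf e,\nonumber\\
\eta\alpha_kU_K(t)\mathsf e&=-i\lambda\sqrt{1-f}\int_0^td\tau\,e^{-ik^2\tau}U_{K-k}(\tau)\sigma^-U_K(t-\tau)\mathsf e .
\label{pull}
\end{align}
After smearing in $p$ or $k$, these identities hold term by term in the norm convergent Dyson series. Combining Eqs.~(\ref{Hc}) and (\ref{pull}), we obtain
\begin{equation}
\dot u(q,t)=-\lambda^2\int_0^td\tau\int_pf(p)\,e^{i(p^2+q^2)\tau}\big\langle U_{q+p}(-\tau)\bb,\ \sigma^+\Psi_q(t-\tau)\big\rangle .
\label{exact}
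\end{equation}
The right vector has norm at most one and does not depend on $p$. The left vector depends only on $q+p$. This is the structure we exploit. Write $\|Z\|_r^2=\int_{|K|<r}\|Z(K)\|^2d^3K$ and $\jb\tau=1+|\tau|$.

\medskip\noindent{\bf Lemma.} {\it Let $h$ be real, bounded and supported in $|p|\le R$. Let $Z(K)$ take values in a Hilbert space. For any choice of the signs,}
\begin{equation}
\Big\|\int_ph(p)e^{\pm ip^2\tau}Z(\,\cdot\pm p)\Big\|_r\le m_h(\tau)\,\|Z\|_{r+R},\qquad
m_h(\tau)=\sup_y\Big|\int_ph(p)e^{ip\cdot y+ip^2\tau}\Big| .
\end{equation}
{\it If $h$ is smooth, then $m_h(\tau)\le C(\|h\|_{L^1}+\|h\|_{H^2})\jb\tau^{-3/2}$.}

\medskip\noindent{\it Proof.} Set $Z=0$ outside the ball of radius $r+R$, which does not change the left side. The map is a convolution, so Plancherel's theorem gives the first claim. The free Schr\"odinger kernel has modulus $(4\pi|\tau|)^{-3/2}$, and the Fourier transform of $h$ has $L^1$ norm at most $C\|h\|_{H^2}$. Together with $m_h\le\|h\|_{L^1}$, this gives the second. $\square$

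\medskip
To obtain bounds uniform in $\Lambda$, we dress the molecule with its fast pairs. Let $0\le\chi(k)\le1$ be smooth and radial, equal to 1 for $|k|\le10L$ and to 0 for $|k|\ge20L$, with derivatives bounded independently of $L$. For $|K|\le3L$ define
\begin{equation}
E_K=\tfrac12K^2+\delta,\qquad D_K(k)=2|k-K/2|^2-\delta,\qquad
\Xi_K=-\lambda\int_{|k|<\Lambda}\frac{1-\chi}{D_K}\,\alpha_k^\dagger\cc .
\end{equation}
We have $D_K\ge k^2$ wherever $\chi\ne1$. Hence $\Xi_K$ and its first two $K$ derivatives have norm at most $C\lambda$. Direct calculation gives
\begin{equation}
(H_K-E_K)(\bb+\Xi_K)=\lambda^2\ell_K\bb+\lambda\int_k\chi\sqrt{1-f}\,\alpha_k^\dagger\cc+\lambda\int_p\sqrt f\,\beta_p^\dagger\sigma^+\Xi_K,
\label{dress}
\end{equation}
where $\ell_K=\int_{|k|<\Lambda}[(2k^2)^{-1}-(1-\chi)/D_K]$. At large $k$ this integrand is an odd function plus $O(L^2/k^4)$. Therefore $|\ell_K|\le CL$, uniformly in $\Lambda$.

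\subsection{Zero temperature}

\noindent{\bf Theorem 1.} {\it Let $T=0$ and $\Sigma_0(q)=\lambda^2\theta(q,-\delta)$. For all $t\ge0$,}
\begin{equation}
\|u-v[\delta]\|_f\le C\lambda^{5/2}t,\qquad
\|u-e^{-i\Sigma_0t}\|_f\le C\big(\lambda^2t^{1/2}+\lambda^{5/2}t\big).
\end{equation}

The line width is of order $\lambda^2$, so these errors are small over many lifetimes.

\medskip\noindent{\it Proof.} The claims are trivial for $t>\lambda^{-5/2}$, so we exclude such times. Take $L=1+\delta_{\max}$ and set $\zeta^0_K(\tau)=e^{-iE_K\tau}U_K(-\tau)\bb-\bb$. The right side of Eq.~(\ref{dress}) and $\Xi_K$ both have norm at most $C\lambda$. By unitarity,
\begin{equation}
\|\zeta^0_K(\tau'+\tau)-\zeta_K^0(\tau')\|=\|\zeta_K^0(\tau)\|\le C\min\{1,\lambda\jb\tau\}.
\label{crude}
\end{equation}
Insert $U_K(-\tau)\bb=e^{iE_K\tau}(\bb+\zeta^0_K)$ in Eq.~(\ref{exact}). The term $\bb$ gives $-\lambda^2\kappa[\delta]*u$, and the term $\zeta^0$ defines $\mathcal R$. Times $\tau\le1$ contribute $O(\lambda^3)$ to $\mathcal R$.

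For $\tau>1$, a radial integration by parts gives
\begin{equation}
\int_{|p|<1}e^{ip\cdot y+ip^2\tau}=\frac{1}{4\pi^2i\tau}\Big[e^{i\tau}\frac{\sin|y|}{|y|}-\int_0^1e^{ip^2\tau}\cos(p|y|)\,dp\Big].
\label{edge}
\end{equation}
This splits the convolution into an average over the Fermi surface and a bulk part. Both involve only momentum transfers $|p|\le1$. The last integral is a Fresnel integral, bounded by $C\tau^{-1/2}$ uniformly in $y$. As in the Lemma, the bulk contribution to $\|\mathcal R\|_f$ is therefore at most
\[
C\lambda^2\int_1^\infty\tau^{-3/2}\min\{1,\lambda\tau\}\,d\tau\le C\lambda^{5/2}.
\]

The surface contribution is a constant times $\lambda^2$ times the average over $|p|=1$ of
\begin{equation}
J=\int_1^te^{-i\nu\tau}F(\tau)\,d\tau,\qquad
F(\tau)=\tau^{-1}\langle\zeta^0_{q+p}(\tau),\sigma^+\Psi_q(t-\tau)\rangle,\qquad \nu=\delta-\varepsilon_{pq}.
\end{equation}
Clearly $|J|\le2\ln t$. Equations (\ref{lip}) and (\ref{crude}) give $|F|\le C\lambda$. They also give $|F(\tau+\tau_0)-F(\tau)|\le C\lambda\jb{\tau_0}/\tau$ when both arguments lie in $[1,t]$. Extend $F$ by zero and choose $\tau_0=\pi/|\nu|$, so that $2J=\int e^{-i\nu\tau}[F(\tau)-F(\tau+\tau_0)]d\tau$. Since $|\nu|\le C$, we find
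\[
|J|\le C(1+\ln t)\min\{1,\lambda/|\nu|\}.
\]
On the Fermi surface, $\nu$ is uniformly distributed over an interval of length $2|q|$. The average of $|J|$ is thus at most $C\lambda\ln^2(1/\lambda)/|q|$, and $1/|q|$ is square integrable. Altogether $\|\mathcal R\|_f\le C\lambda^{5/2}$, and Eq.~(\ref{stab}) proves the first claim.

Next, Eq.~(\ref{edge}) with time $\tau/2$ and $y=-q\tau$ yields $|\kappa[\delta]|\le C|q|^{-1/2}\jb\tau^{-3/2}$. We also have $\lambda^2\int_0^\infty\kappa[\delta]\,d\tau=i\Sigma_0$ and $|v(t)-v(t-\tau)|\le\min\{2,g\tau\}$. It follows that
\[
|\dot v+i\Sigma_0v|\le C\lambda^2|q|^{-1/2}(t^{-1/2}+\lambda^{1/2}).
\]
Integrating, and using ${\rm Im}\,\Sigma_0\le0$, proves the second claim. $\square$

\subsection{Finite temperature}

For $T>0$ the distribution is smooth, and we can resolve the next order. Define
\begin{equation}
\phi(q)=\theta(q,0)=2\int_p\frac{f(p)}{|p-q|^2},\qquad
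\delta_q=\delta+\tfrac14\lambda^2\phi(q),\qquad
\Sigma(q)=\lambda^2\theta\big(q,\tfrac34\lambda^2\phi(q)-\delta\big).
\label{defs}
\end{equation}
The function $\phi$ and all its derivatives are bounded. The shift in $\delta_q$ is the energy that Pauli blocking adds to a molecule moving with the atom.

\medskip\noindent{\bf Theorem 2.} {\it Let $T>0$, $L=\ln(1/\lambda)$ and $\mathcal E=\lambda^{13/4}+\lambda^3|\delta|^{1/4}$. For all $t\ge0$,}
\begin{equation}
\|u-v[\delta_q]\|_f\le CL^C\mathcal E\,t,\qquad
\|u-e^{-i\Sigma t}\|_f\le CL^C\big(\lambda^2t^{1/2}+\mathcal E\,t\big).
\end{equation}

\noindent{\it Proof.} We write $\lesssim$ for an inequality up to a factor $CL^C$, and set $\rho=\lambda+|\delta|^{1/2}$.

In Steps 1--4 we cut $f$ off smoothly between $|p|=L-1$ and $L$. This changes $\phi$, and the generators of $u$ and $v$ in operator norm, by less than any power of $\lambda$. Momenta $|q|>L$ are equally negligible, since $|u-v|\le2gt$. The Lemma then applies to $h=f$ and to $h=\chi(1-f)$, with $m_h\lesssim\jb\tau^{-3/2}$.

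\medskip\noindent{\it Step 1: a rough bound for the atom.} Equation (\ref{exact}) and the Lemma give $\|\dot u\|_{22L}\lesssim\lambda^2$. Now $\|\Psi_q(\pm t)-\cc\|^2=2\,{\rm Re}\,[1-u(q,t)]$. Integrating over $q$ and using the Cauchy-Schwarz inequality,
\begin{equation}
\|\Psi(\pm t)-\cc\|_{22L}\lesssim\min\{1,\lambda t^{1/2}\}.
\label{atom}
\end{equation}

\noindent{\it Step 2: the phase of the molecule.} Let $X_K(t)=e^{iE_Kt}U_K(t)\bb$ and $d(K,t)=\langle\bb+\Xi_K,X_K(t)\rangle$. Then $d(K,0)=1$, $|d|\le2$ and $|d-\langle\bb,X_K\rangle|\le C\lambda$. Equations (\ref{pull}) and (\ref{dress}) give
\begin{align}
\dot d={}&-i\lambda^2\ell_K\langle\bb,X_K(t)\rangle
-\lambda^2\int_0^td\tau\int_k\chi(1-f)\,e^{i(E_K-k^2)\tau}\langle U_{K-k}(-\tau)\cc,\sigma^-X_K(t-\tau)\rangle\nonumber\\
&-\lambda^2\int_0^td\tau\int_pf\,e^{i(E_K+p^2)\tau}\langle U_{K+p}(-\tau)\sigma^+\Xi_K,\sigma^+X_K(t-\tau)\rangle .
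\label{mol}
\end{align}
All errors in this step are measured in $\|\cdot\|_{2L}$.

For the last term, consider $W(K,K')=\int_pfe^{-ip^2\tau}U_{K+p}(-\tau)\sigma^+\Xi_{K'}$. Sobolev's inequality in $K'$ gives
\[
\|W(K,K)\|^2\le C\sum_{|j|\le2}\int_{|K'|<3L}\|\partial_{K'}^jW(K,K')\|^2\,d^3K' .
\]
We integrate over $K$ and apply the Lemma at each fixed $K'$. The last term of Eq.~(\ref{mol}) is then $\lesssim\lambda^3$.

In the middle term we replace $U_{K-k}(-\tau)\cc$ by $e^{i(K-k)^2\tau}\cc$. By the Lemma and Eq.~(\ref{atom}), this costs $\lambda^2\int\jb\tau^{-3/2}\min\{1,\lambda\tau^{1/2}\}d\tau\lesssim\lambda^3$. Thus, up to errors $\lesssim\lambda^3$,
\begin{equation}
\dot d=-i\lambda^2\ell_Kd-\lambda^2\kappa_b*d,\qquad
\kappa_b(K,\tau)=\int_k\chi(1-f)e^{-iD_K\tau},
\end{equation}
where $|\kappa_b|\lesssim\jb\tau^{-3/2}$ pointwise. In particular $\|\dot d\|_{2L}\lesssim\lambda^2$. Replacing $d(t-\tau)$ by $d(t)$ therefore costs $\lambda^2\int\jb\tau^{-3/2}\min\{1,\lambda^2\tau\}d\tau\lesssim\lambda^3$. Extending the $\tau$ integral to infinity costs $\lambda^2\jb t^{-1/2}$.

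The resulting coefficient of $-i\lambda^2d$ is
\begin{equation}
\ell_K-i\int_0^\infty\kappa_b\,d\tau=\int_{|k|<\Lambda}\Big[\frac1{2k^2}-\frac{1-f(k)}{D_K(k)-i0}\Big].
\end{equation}
Setting $\delta=0$ changes it by $\lesssim|\delta|^{1/2}$. This follows because $\ell_K$ is Lipschitz in $\delta$ and $\int\jb\tau^{-3/2}|e^{i\delta\tau}-1|d\tau\le C|\delta|^{1/2}$. At $\delta=0$ the part proportional to $f$ equals $\phi(K/2)/4$, and the rest is $O(K^2/\Lambda)$. Define
\[
E'_K=E_K+\tfrac14\lambda^2\phi(K/2),\qquad\tilde d=e^{i(E'_K-E_K)t}d .
\]
Since $\Lambda\ge1/\lambda$, integration in time gives
\begin{equation}
\|1-\tilde d(t)\|_{2L}\lesssim\mathcal D(t)^2,\qquad \mathcal D(t)=\lambda\jb t^{1/4}+\lambda(\rho t)^{1/2}.
\label{dbound}
\end{equation}

\noindent{\it Step 3: the remainder.} Let $\zeta_K(\tau)=e^{-iE_K'\tau}U_K(-\tau)\bb-\bb$. Unitarity and $\Xi_K\perp\bb$ imply
\[
\|\zeta_K\|^2=-2\,{\rm Re}\langle\bb,\zeta_K\rangle,\qquad
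|\langle\bb,\zeta_K\rangle|\le|1-\tilde d|+C\lambda\|\zeta_K\| .
\]
Hence $\|\zeta_K\|^2\le4|1-\tilde d|+C\lambda^2$. From Eq.~(\ref{dbound}) we obtain
\begin{equation}
\|\zeta\|_{2L}\lesssim\min\{1,\mathcal D\},\qquad
\|\langle\bb,\zeta\rangle\|_{2L}\lesssim\mathcal D^2+\lambda\mathcal D\lesssim\lambda\jb\tau\mathcal D .
\end{equation}

Only $\Pi_b\zeta$ enters Eq.~(\ref{exact}), and at short times it is smaller than $\zeta$. To see this, note that $H_K$ conserves $N_\alpha+\Pi_b-N_\beta$, where $N_\alpha$ and $N_\beta$ count particles and holes. Every component of $\Pi_b\zeta$ orthogonal to $\bb$ must therefore contain a hole. The hole number is changed only by
\[
V_h=\lambda\sigma^+\int_p\sqrt f\,\beta_p^\dagger+{\rm h.c.},
\]
which satisfies $\|V_h\|\le g$ and $V_h\bb=0$. By Duhamel's formula relative to $H_K-V_h$, the part of $\zeta_K(\tau)$ containing holes has norm at most $g\int_0^\tau\|\zeta_K(\tau')\|d\tau'$. Combining these estimates,
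\begin{equation}
\|\Pi_b\zeta(\tau)\|_{2L}\lesssim\lambda\jb\tau^{1/4}\min\{1,\lambda\jb\tau\}+\min\{1,\lambda(\rho\tau)^{1/2}\}.
\end{equation}

Now insert $U_K(-\tau)\bb=e^{iE_K'\tau}(\bb+\zeta_K)$ in Eq.~(\ref{exact}). By the Lemma, the contribution of $\zeta$ is bounded in $\|\cdot\|_L$ by
\begin{equation}
\lambda^2\int_0^\infty m_f(\tau)\|\Pi_b\zeta(\tau)\|_{2L}\,d\tau\lesssim\lambda^{13/4}+\lambda^3\rho^{1/2}\lesssim\mathcal E .
\end{equation}

\noindent{\it Step 4: the kernel.} The term $\bb$ contributes $-\lambda^2\kappa_1*u$. Here, with $p=q+\xi$ and $0\le s\le1$,
\begin{equation}
\kappa_s=e^{-i\delta_q\tau}\int_\xi f(q+\xi)e^{i\tau[\xi^2/2-s\lambda^2G(\xi)]},\qquad
G(\xi)=\tfrac14[\phi(q+\xi/2)-\phi(q)].
\end{equation}
Note that $\kappa_0=\kappa[\delta_q]$. The phase has Hessian $1+O(\lambda^2)$ and a single critical point $\xi_s=O(\lambda^2)$.

We use the stationary phase estimate (Ref.~\cite{Hormander}, Theorems 7.7.1 and 7.7.5). For an amplitude $A$ with bounded derivatives and support radius $O(L)$, it bounds such an integral by
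\[
CL^C\jb\tau^{-3/2}\big(|A(\xi_s)|+\jb\tau^{-1}\big),
\]
uniformly in $s$ and $q$. We apply it to $A=f$, and also to $A=fG$, which appears in $\partial_s\kappa_s$. Since $G(\xi_s)=O(\lambda^2)$,
\[
|\kappa_1-\kappa_0|\lesssim\jb\tau^{-3/2}\min\{1,\lambda^2+\lambda^4\tau\},\qquad\int_0^\infty|\kappa_1-\kappa_0|\,d\tau\lesssim\lambda^2 .
\]
Replacing $\kappa_1$ by $\kappa_0$ thus costs $\lambda^4\le\mathcal E$. We have shown $\|\mathcal R\|_L\lesssim\mathcal E$ for $\bar\delta=\delta_q$, and Eq.~(\ref{stab}) proves the first claim.

\medskip\noindent{\it Step 5: exponential form.} We return to the untruncated $f$ and allow any real $\bar\delta=\delta+O(\lambda^2)$. Set
\[
\Delta=\lambda^2\phi(q),\qquad\bar\Sigma=\lambda^2\theta(q,\Delta-\bar\delta),\qquad\tilde v=e^{i\Delta t}v[\bar\delta].
\]
Uniformly in $q$ we have $|\kappa[\bar\delta]|\le C\jb\tau^{-3/2}$. This implies $|\dot{\tilde v}|\le C\lambda^2$, $|\bar\Sigma-\Delta|\le C\lambda^2\rho$, and
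\begin{equation}
|\dot{\tilde v}+i(\bar\Sigma-\Delta)\tilde v|\le C\lambda^2\Big[\jb t^{-1/2}+\int_0^t\jb\tau^{-3/2}|\tilde v(t)-\tilde v(t-\tau)|\,d\tau\Big].
\end{equation}
The bound on $\dot{\tilde v}$ makes the integral $O(\lambda)$. Hence $|\dot{\tilde v}|\le C\lambda^2(t^{-1/2}+\rho)$, and
\[
|\tilde v(t)-\tilde v(t-\tau)|\le C\min\{1,\lambda^2\tau(t^{-1/2}+\rho)\}.
\]
This improves the integral to $O(\lambda^2+\lambda\rho^{1/2})$. Since ${\rm Im}\,\bar\Sigma\le0$, we conclude that
\begin{equation}
|v[\bar\delta]-e^{-i\bar\Sigma t}|\le C\big(\lambda^2t^{1/2}+\lambda^3\rho^{1/2}t\big).
\label{markov}
\end{equation}
For $\bar\delta=\delta_q$ we have $\bar\Sigma=\Sigma$, which proves the second claim. $\square$

\subsection{Results}

{\it The line shape.} Fix $\delta$ and $T\ge0$, and let $z\to\infty$. For $t=O(z)$, the error in the exponential form of $S(t)$ is $O(z^{-1/2}\ln^Cz)$ when $T>0$, and $O(z^{-1/4})$ when $T=0$. By L\'evy's continuity theorem, the distribution of $\hat\omega=z\omega$ converges weakly to
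\begin{equation}
\hat I(\hat\omega)=\frac1{n}\int_qf(q)\,\frac{\hat\gamma(q)/\pi}{[\hat\omega-\hat\Delta(q)]^2+\hat\gamma(q)^2},\qquad
\hat\Delta-i\hat\gamma=16\pi\,\theta(q,-\delta).
\label{shape}
\end{equation}
The Lorentzian is read as a delta function where $\hat\gamma=0$, which includes all $\delta\le0$. For $\delta>0$, the angular integral gives
\begin{equation}
\hat\gamma(q)=\frac{2T}{q}\ln\frac{1+e^{[\mu-(q-\sqrt{2\delta})^2]/T}}{1+e^{[\mu-(q+\sqrt{2\delta})^2]/T}},
\end{equation}
with the obvious limit at $T=0$.

\medskip
{\it Absence of the doublet.} The integrable kernels give $\|\dot v\|_f\le C\lambda^2$, so both theorems imply $|1-S(t)|\le Ct/z$. The weight at $|\omega|\ge2/t$ is at most $(2/t)\int_0^t|1-S|\,dt'$. Together with the second moment, this gives
\begin{equation}
\int_{|\omega|\ge w}I\,d\omega\le\min\Big\{1,\frac C{zw},\frac{g^2}{w^2}\Big\},\qquad
\int|\omega|\,I\,d\omega\le C\,\frac{\ln z}{z}.
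\end{equation}
Since $g\sim z^{-1/2}$, no finite fraction of the spectrum can have its centroid at $\pm g$. The two peak picture therefore fails in the narrow limit.

The theorems also identify the wings. Locally uniformly in $t$,
\[
\frac{1-S(t)}{g^2}\to\frac1{n^2}\int_0^td\tau\,(t-\tau)\int_p\int_qf(p)f(q)e^{-i(\delta-\varepsilon_{pq})\tau}.
\]
Differentiate twice in the sense of distributions. Then $\omega^2I(\omega)/g^2$ converges weakly to the distribution of $\delta-\varepsilon_{pq}$, with $p$ and $q$ drawn from $f/n$. At $T=0$ this distribution has mean $\delta-3/5$, which is the shifted detuning of XGM. Their sum rules thus describe the wings, and not the central line.

\medskip
{\it The threshold law.} Now fix $T>0$ and $x=1/k_Fa_s$, so that $\delta=-2x/z$. The golden rule width at $\delta=0$ vanishes, and the damping is decided by shifts of order $1/z$. Subtracting $f(q)$ from $f(p)$ in $\theta(q,\omega)-\theta(q,0)$ gives
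\[
\theta(q,\omega)=\phi(q)-\frac{f(q)}{2\pi}\sqrt{2\omega+i0}+O(\omega),
\]
uniformly in $q$. Therefore
\begin{equation}
\Sigma(q)=\frac{16\pi\phi(q)}{z}-\frac{16f(q)}{z^{3/2}}\sqrt{x-x_c(q)+i0}+O(z^{-2}),\qquad x_c(q)=-6\pi\phi(q).
\label{threshold}
\end{equation}
The error rate $\mathcal E=O(z^{-13/8})$ is smaller than the second term. At $t=sz^{3/2}$, with $s$ fixed, Theorem 2 yields
\begin{equation}
\Big\|e^{16\pi i\phi t/z}\,u-\exp\Big[16\,i\,s\,f\sqrt{x-x_c+i0}\Big]\Big\|_f=O(z^{-1/8}\ln^Cz).
\label{limit}
\end{equation}
To leading order, the exact amplitude of an atom with momentum $q$ thus decays at the rate
\begin{equation}
\gamma(q)=\frac{16E_F\,f(q)}{(k_FR^*)^{3/2}}\sqrt{x_c(q)-\frac1{k_Fa_s}}\qquad{\rm for}\quad\frac1{k_Fa_s}<x_c(q).
\label{rate}
\end{equation}
For $x>x_c(q)$ there is no damping at this order.

If we take $T\to0$ after $z\to\infty$, then
\begin{equation}
x_c(q)\to-\frac3\pi\Big[1+\frac{1-q^2}{2q}\ln\Big|\frac{1+q}{1-q}\Big|\Big].
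\end{equation}
This runs from $-6/\pi$ at $q=0$ to $-3/\pi$ at the Fermi surface.

Equation (\ref{markov}) with $\bar\delta=\delta$ shows that the XGM formula has the same form, but with $x_c=-8\pi\phi$. It therefore makes an error of order one on the time scale $z^{3/2}$. For $-8\pi\phi(q)<x<-6\pi\phi(q)$ it misses the damping altogether. The repair is to use $\bar\delta=\delta_q$ in Eq.~(\ref{onehole}). This Pauli term is already contained in the ladder approximation \cite{Massignan,Trefzger}. Theorem 2 proves that no other process contributes at this order.

\section{Comparison with experiment}

We have not tracked the constants $C$, so the theorems do not give numerical error bars for an experiment. We can still check whether the relevant scales are separated, using the $^6$Li parameters quoted in Ref.~\cite{XGM}. These are $z\approx15$ and $E_F\approx h\times59\,$kHz at $n=10^{13}\,{\rm cm}^{-3}$.

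For the four temperatures and densities used there to model Ref.~\cite{Hazlett}, $g/T$ lies between about $0.03$ and $0.14$. The thermal spread of collision energies is then well above $g$. This is consistent with XGM's finding that a single peak describes those spectra. Their bimodal zero temperature plot corresponds to $z=4/\pi$, outside the narrow limit.

For a degenerate gas at $z\approx15$, the leading shift $16/\pi z\approx0.33$ still exceeds $g\approx0.23$, so the asymptotic regime requires a larger $z$. As a rough guide, the threshold $\delta=12E_F/\pi z$ for slow atoms lies about $5\,$mG above the resonance at this density, compared with $7\,$mG without the Pauli shift. A test of Eq.~(\ref{rate}) requires momentum resolution, since the spread of $\phi(q)$ broadens the integrated line at the larger order $1/z$.

\section{Summary}

We have obtained the RF spectrum of the two channel model at a narrow resonance, with errors smaller than the line width. At all temperatures it consists of the line (\ref{shape}) and weak wings that carry the second moment. At positive temperature, the one-hole formula with a Pauli shifted detuning remains accurate on the longer time scale $(k_FR^*)^{3/2}/E_F$. It gives the threshold law (\ref{rate}).

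We have not proved the threshold law at exactly $T=0$, or bounds at a single prescribed momentum. We also do not claim that the exponent $1/8$ in Eq.~(\ref{limit}) is optimal.

\end{document}
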